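\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Div}{Div}

\title[Generic absence of self-regularization]{On the generic absence of self-regularization\\ in the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for a residual set of finite-energy data on $\T^d$, $d\ge2$, the structure functions of Leray--Hopf solutions of the Navier--Stokes equations obey no power-law bound that is uniform in viscosity. This holds in every open set and on every initial time interval, and weak inviscid limits have no fractional regularity there. In particular, Drivas's conjecture that inviscid limits from generic $L^2$ data remain bounded in $L^3_tB^{1/3}_{3,\infty}$ is false. The conjectured bound also fails for a residual set of data in $H^s$, $s<1/2$, and, when $d=2,3$, for a prevalent set of data in $L^2$.
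\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^d=(\R/2\pi\Z)^d$, $d\ge2$, an incompressible fluid of viscosity $\nu\ge0$ evolves according to
\begin{equation}\label{NS}
\p_tu+u\cdot\nabla u=-\nabla p+\nu\Delta u,\qquad \nabla\cdot u=0 .
\end{equation}
These are the Navier--Stokes equations if $\nu>0$ and the Euler equations if $\nu=0$. Let $H$ be the space of solenoidal fields in $L^2(\T^d)$. We call $u$ an \emph{admissible solution} on $[0,T]$ if it is weakly continuous with values in $H$, belongs to $L^2(0,T;H^1)$ when $\nu>0$, and satisfies
\begin{gather}
\int u\cdot\varphi\,dx\,\Big|_0^t=\int_0^t\!\!\int\big(u\cdot\p_t\varphi+u\otimes u:\nabla\varphi-\nu\nabla u:\nabla\varphi\big)\,dx\,ds,\label{weak}\\
\frac12\|u(t)\|_{L^2}^2+\nu\int_0^t\|\nabla u\|_{L^2}^2\,ds\le\frac12\|u(0)\|_{L^2}^2\label{energy}
\end{gather}
for all $t\in[0,T]$ and all solenoidal $\varphi\in C^1(\T^d\times[0,T])$. Leray--Hopf solutions, which exist for every $\nu>0$ and every datum in $H$, are admissible. For $d=2,3$, those constructed by Leray \cite{L34} are also \emph{suitable} (cf.\ \cite{CKN82}). By this we shall mean that, in addition, $u\in L^3(\T^d\times(0,T))$ and
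\begin{equation}\label{local}
\frac12\int\phi|u|^2dx\,\Big|_0^t\le\int_0^t\!\!\int\Big[\Big(\frac12|u|^2+p\Big)u\cdot\nabla\phi+\frac\nu2|u|^2\Delta\phi\Big]dx\,ds
\end{equation}
for all $t\in[0,T]$ and $0\le\phi\in C^\infty(\T^d)$, where $p=(-\Delta)^{-1}\p_i\p_j(u_iu_j)$.

An \emph{inviscid sequence} on $[0,T]$ from $u_0\in H$ is a sequence of admissible solutions $u^n$ with viscosities $\nu_n\ge0$ such that $\nu_n\to0$ and $u^n(0)\to u_0$ in $L^2$. Its \emph{weak limits} are the weak limits of its subsequences in $L^2(\T^d\times(0,T))$. We allow $\nu_n=0$, so a statement about all inviscid sequences also covers all admissible Euler solutions.

The energy inequality gives no control of the increments $\delta_hu(x,t):=u(x+h,t)-u(x,t)$ that survives as $\nu\to0$. Experiments and simulations nevertheless point to bounds on the structure functions of the form
\begin{equation}\label{SF}
\int_0^T\!\!\int_O|\delta_hu^n|^q\,dx\,dt\le C|h|^{\zeta}\qquad\text{for }\ \ell_n\le|h|\le\ell_*,
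\end{equation}
with $\zeta,\ell_*>0$ and $C$ independent of $n$, and with a dissipation scale $\ell_n\to0$. Kolmogorov's theory \cite{K41} predicts $\zeta=q/3$. Hypotheses of the type \eqref{SF}, on the whole domain or on an open subset $O$, are the standard route from Navier--Stokes to weak Euler solutions \cite{CG12,CV18,DE19} and to the exact laws of turbulence in the inviscid limit \cite{N23}. The case $q=3$, $\zeta=1$ is the threshold for energy conservation identified by Onsager \cite{O49,CET94}. It corresponds to the seminorm
\begin{equation}\label{onsager}
[u]_T^3:=\sup_{h\ne0}\frac1{|h|}\int_0^T\|\delta_hu(t)\|_{L^3}^3\,dt,
\end{equation}
which is dominated by the usual norm of $L^3(0,T;B^{1/3}_{3,\infty})$.

The idea that the energy cascade itself enforces such bounds is known as \emph{self-regularization}. Entropy solutions of the Burgers equation do acquire a bound on \eqref{onsager} from rough data (see \cite[\S6]{D26}). For incompressible flow, Drivas \cite{D22} derived fractional regularity from the four-fifths law and an alignment hypothesis. Self-regularization cannot occur for all data, because rough shear flows stay rough and are selected by the inviscid limit \cite{DM87,BT10,BTW12}. These flows are highly symmetric, however, and the following was put forward in \cite[Conjecture 4.5]{D26}.

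\begin{conj}
For generic data $u_0\in L^2$, inviscid limits of sequences of Leray--Hopf solutions remain uniformly bounded in $L^3_tB^{1/3}_{3,\infty}$.
\end{conj}

There are several results on Baire-generic finite-energy data. Guerra, Koch and Lindberg \cite{GKL23} and Lindberg \cite{L24} used scaling on $\R^d$ to exclude various kinds of improved integrability of solutions. Scaling alone does not decide the conjecture, since $[u]^3_\infty$ transforms exactly like the energy under both scaling symmetries of the Euler equations. In the positive direction, Galeati \cite{G26} showed that for $d=2$ the Euler equations are well posed, and the inviscid limit holds, for a residual set of data. As far as we know, it was open whether \eqref{SF} holds generically with any positive exponent. Our main result is

\begin{thm}\label{thm1}
Let $d\ge2$. Let $m:(0,1)\to(0,\infty)$ satisfy $m(r)\to0$ as $r\to0$, and let $\rho:(0,\infty)\to(0,1]$ be continuous. There is a residual set $\cG\subset H$ such that for every $u_0\in\cG$, every $T>0$, every nonempty open $O\subset\T^d$ and every inviscid sequence on $[0,T]$ from $u_0$,
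\begin{equation}\label{main}
\limsup_{r\to0^+}\ \frac1{m(r)}\ \liminf_{n\to\infty}\int_0^T\rho(t)\int_O|\delta_{re_d}u^n|\,dx\,dt=\infty .
\end{equation}
The same holds with $u^n$ replaced by any weak limit. Moreover:
\begin{enumerate}
\item[(a)] if $d=2$, then $\cG$ can be chosen so that these conclusions hold with the time integral taken over any subinterval of $(0,T)$;
\item[(b)] for every $d\ge2$ there is a dense set of data in $H$, each continuous and each with a time $\tau>0$, for which they hold on any subinterval of $(0,\min\{T,\tau\})$.
\end{enumerate}
\end{thm}

Take $\rho=1$ and $m(r)=1/\log(1/r)$. Then for $u_0\in\cG$ the bound \eqref{SF} fails for all $q\ge1$, all $\zeta>0$ and all choices of $\ell_n\to0$. In addition, no weak limit lies in $L^1(0,T;B^s_{1,\infty}(O))$ for any $s>0$. Thus the conjecture is false in the sense of Baire category, and it remains false if $1/3$ is replaced by any positive exponent. Since $\rho$ is arbitrary, it also cannot be repaired by allowing the norm to blow up at a prescribed rate as $t\to0$.

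One might hope to save the conjecture by taking smoother data, or by reading ``generic'' in the sense of measure. Recall from \cite{HSY92} that a Borel set $\cP\subset H$ is \emph{prevalent} if some compactly supported Borel probability measure $\mu$ on $H$ satisfies $\mu\{w:v_0+w\in\cP\}=1$ for every $v_0\in H$. Let $c^\alpha$ denote the closure of the solenoidal trigonometric polynomials in $C^\alpha$.

\begin{thm}\label{thm2}
\begin{enumerate}
\item[(i)] Let $d\ge2$, and let $E=H\cap H^s$ with $0\le s<1/2$, or $E=c^\alpha$ with $0<\alpha<1/3$. For $u_0$ in a residual subset of $E$ and all $T>0$, every inviscid sequence on $[0,T]$ from $u_0$ satisfies $[u^n]_T\to\infty$, and every weak limit satisfies $[u]_T=\infty$.
\item[(ii)] Let $d=2$ or $3$. For $u_0$ in a prevalent subset of $H$ and all $T>0$, every inviscid sequence of suitable solutions on $[0,T]$ from $u_0$ satisfies $[u^n]_T\to\infty$. In particular, no suitable Euler solution with datum $u_0$ has $[u]_T<\infty$.
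\end{enumerate}
\end{thm}

To prove Theorem \ref{thm1} we add a shear wave $a\sin(\lambda x_d)e_1$ to a trigonometric polynomial, with $a$ small and fixed and $\lambda\to\infty$. The classical theory gives a lifespan of roughly $(a\lambda)^{-1}$, and the wave is indeed unstable on that time scale. We need it to survive for a time independent of $\lambda$. This is possible because the datum is analytic in the directions along the layers. Write $x=(y,x_d)$ with $y\in\T^{d-1}$, expand $f=\sum_{k\in\Z^{d-1}}f_k(x_d)e^{ik\cdot y}$, and for $\gamma>0$ set
\[
|F|_\gamma:=\|F\|_{L^\infty(\T)}+\gamma\|F'\|_{L^\infty(\T)},\qquad \|f\|_{(\gamma)}:=\sum_ke^{2|k|}|f_k|_\gamma ,
\]
where $F,f_k\in C^1(\T)$. For vectors and matrices we add the norms of the entries. A \emph{classical} Euler solution has $u\in C^1$ in space-time, and $p$, $\nabla p$ continuous.

\begin{prop}\label{prop}
There are $\theta_0\in(0,\frac12]$ and $c_0>0$, depending only on $d$, with the following property. Let $\gamma,M>0$ and $\theta\in(0,\theta_0]$, and let $u_0$ be solenoidal with $\|u_0\|_{(\gamma)}\le M$. Then the Euler equations have a classical solution $u$ with datum $u_0$ on $[0,c_0\theta/M]$. Furthermore, there is a $C^1$ function $\eta(y,z,t)$, periodic in $(y,z)$, with $|\p_z\eta|\le\theta$, such that $U(y,z,t):=u(y,z+\eta(y,z,t),t)$ satisfies
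\begin{equation}\label{close}
|U-u_0|+\gamma\,|\p_z(U-u_0)|\le\theta M .
\end{equation}
\end{prop}

Since $\gamma$ can be arbitrarily small, the lifespan does not depend on $\p_du_0$. Proposition \ref{prop} is a Cauchy--Kovalevskaya theorem, in the tradition of the analytic theory of vortex sheets and thin vortex layers \cite{SSBF81,BP92,CLS20}. Flows with many fine layers were studied by Brenier \cite{B97} and Cheverry \cite{C06}. The semi-Lagrangian coordinates that we use are familiar from stratified flow \cite{BD24,F24}. Passing from a dense set of smooth solutions to a generic statement by weak--strong stability is also a known device; see \cite{GKL23,G26}. Theorem \ref{thm2}(ii) is proved independently of the proposition, by placing the compactly supported steady flows of Gavrilov \cite{G19} at random points.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

We take Proposition \ref{prop} for granted until Section \ref{sec4}. The first lemma is the standard relative energy estimate; see \cite[\S4.4]{L96}.

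\begin{lemma}\label{stab}
Let $\bar u$ be a classical Euler solution on $[0,\tau]$, and let $L=\sup|\nabla\bar u|$. Every admissible solution $u$ on $[0,\tau]$ with viscosity $\nu\ge0$ satisfies
\[
\|u(t)-\bar u(t)\|_{L^2}^2\le e^{2Lt}\Big(\|u(0)-\bar u(0)\|_{L^2}^2+\frac\nu2\int_0^\tau\|\nabla\bar u\|_{L^2}^2\,ds\Big),\qquad t\in[0,\tau].
\]
\end{lemma}

\begin{proof}
Take $\varphi=\bar u$ in \eqref{weak} and substitute the Euler equations for $\p_t\bar u$. Combine the result with \eqref{energy} and with conservation of energy for $\bar u$. For $e=u-\bar u$ this gives
\[
\frac12\|e(t)\|_{L^2}^2\le\frac12\|e(0)\|_{L^2}^2-\int_0^t\!\!\int e\otimes e:\nabla\bar u+\nu\int_0^t\!\!\int\big(\nabla u:\nabla\bar u-|\nabla u|^2\big).
\]
The last integrand is at most $\frac14|\nabla\bar u|^2$, and Gr\"onwall's inequality concludes the proof.
\end{proof}

Next we show that steep shear layers persist on top of a given flow.

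\begin{lemma}\label{persist}
For each solenoidal trigonometric polynomial $V$ there is $\tau(V)>0$ with the following property. Let $f,g\in C^1(\T)$ satisfy $|f|\le1$, $|g|\le1$ and
\begin{equation}\label{Lambda}
\Lambda:=\|g'\|_{L^\infty}\ge1+8\|\p_dV\|_{L^\infty}+8\|f'\|_{L^\infty}.
\end{equation}
Then there is a classical Euler solution $\bar u$ on $[0,\tau(V)]$ with datum $V+(f+g)(x_d)e_1$. For each $(y,t)$ there is a diffeomorphism $\psi=\psi_{y,t}$ of $\T$ with $\frac12\le\psi'\le\frac32$ such that, whenever $g'\ge\Lambda/2$ on an interval $[z_0,z_0+4r]$,
\begin{equation}\label{incr}
\delta_{re_d}\bar u_1(y,x_d,t)\ge\frac{\Lambda r}6\qquad\text{for all }x_d\in[\psi(z_0),\psi(z_0)+r].
\end{equation}
\end{lemma}

\begin{proof}
Take $\gamma=1/\Lambda\le1$. The datum $u_0$ is solenoidal and $\|u_0\|_{(\gamma)}\le M:=\|V\|_{(1)}+4$. Apply Proposition \ref{prop} with $\theta=\min\{\theta_0,1/(8M)\}$. The time $\tau(V):=c_0\theta/M$ depends only on $V$. Put $\psi(z)=z+\eta(y,z,t)$.

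By \eqref{close} we have $|\p_z(U-u_0)|\le\Lambda/8$. Together with \eqref{Lambda}, this gives
\[
\p_zU_1\ge\frac\Lambda2-\frac\Lambda8-\frac\Lambda8=\frac\Lambda4\qquad\text{on }I:=[z_0,z_0+4r].
\]
Hence $\p_d\bar u_1=\p_zU_1/\psi'\ge\Lambda/6$ on $\psi(I)$. This interval contains $[\psi(z_0),\psi(z_0)+2r]$, and \eqref{incr} follows by integration.
\end{proof}

\begin{lemma}\label{sine}
In Lemma \ref{persist}, take $g(z)=a\sin\lambda z$ with $0<a\le1$, $\lambda\in\mathbb N$ and $\Lambda=a\lambda$ satisfying \eqref{Lambda}. Let $r=\pi/(6\lambda)$. For every cube $O$ with sides parallel to the axes and side length $\ell\in[38r,2\pi]$,
\[
\big|\{x\in O:\ |\delta_{re_d}\bar u(x,t)|\ge a/12\}\big|\ge|O|/36,\qquad t\in[0,\tau(V)].
\]
\end{lemma}

\begin{proof}
We have $g'\ge\Lambda/2$ on intervals of length $4r$ that repeat with period $12r$, and $\Lambda r/6\ge a/12$. For fixed $(y,t)$, the estimate \eqref{incr} therefore holds on intervals of length $r$ whose consecutive left endpoints are between $6r$ and $18r$ apart. A segment of length $\ell$ contains at least $\lfloor(\ell-r)/(18r)\rfloor\ge\ell/(36r)$ of them. Now integrate in $y$.
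\end{proof}

Lower bounds of this kind are stable under small changes of the datum and of the viscosity. Let $r,b,\kappa>0$, $0\le t_1<t_2$, and let $O$ be open. We say that $u_0\in H$ is \emph{$(r,b,\kappa)$-rough on $O\times[t_1,t_2]$} if every inviscid sequence from $u_0$, on any $[0,T]$ with $T\ge t_2$, satisfies
\[
\big|\{x\in O:\ |\delta_{re_d}u^n(x,t)|\ge b\}\big|\ge\kappa\qquad\text{for a.e. }t\in[t_1,t_2]
\]
for all large $n$, and if all its weak limits satisfy the same inequality.

\begin{lemma}\label{open}
Let $\bar u$ be a classical Euler solution on $[0,t_2]$ such that
\[
\big|\{x\in O:|\delta_{re_d}\bar u(x,t)|\ge2b\}\big|\ge2\kappa\qquad\text{for all }t\in[t_1,t_2].
\]
Then every $u_0$ in some $L^2$ neighborhood of $\bar u(0)$ is $(r,b,\kappa)$-rough on $O\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
If $u_0$ is close enough to $\bar u(0)$, Lemma \ref{stab} shows that for large $n$
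\[
\|u^n(t)-\bar u(t)\|_{L^2}\le\tfrac12b\sqrt\kappa,\qquad t\in[0,t_2].
\]
This condition defines a closed convex subset of $L^2(\T^d\times(0,t_2))$, so weak limits satisfy it for a.e.\ $t$. It implies $\|\delta_{re_d}(u^n-\bar u)(t)\|_{L^2}^2\le b^2\kappa$. By Chebyshev's inequality, $|\delta_{re_d}(u^n-\bar u)|\le b$ outside a set of measure at most $\kappa$. The same reasoning applies to weak limits.
\end{proof}

We can now prove the theorem. Fix a countable base of open cubes for $\T^d$. For a cube $O$ in this base, an integer $N\ge1$ and a rational $t_1\ge0$, let $\cG(O,N,t_1)$ be the interior of the set of $u_0\in H$ that are $(r,b,\kappa)$-rough on $O\times[t_1,t_2]$ for some parameters with
\begin{equation}\label{param}
r<\frac1N,\qquad t_1<t_2\le t_1+\frac1N,\qquad b\kappa\int_{t_1}^{t_2}\rho(t)\,dt\ge N\,m(r).
\end{equation}
Suppose that $u_0\in\cG(O,N,t_1)$ for all $N$. Then \eqref{main} holds, for the sequence and for its weak limits, over any open set containing $O$ and any time interval containing a right neighborhood of $t_1$. It remains to prove density.

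\medskip
\noindent\textbf{Initial time intervals.} Let $V$ be a solenoidal trigonometric polynomial and let $a\in(0,1]$. Set
\[
t_2=\min\{\tau(V),1/N\},\qquad b=a/24,\qquad\kappa=|O|/72,\qquad r=\pi/(6\lambda).
\]
Only $r$ depends on $\lambda$. Hence \eqref{param} holds with $t_1=0$ for all large $\lambda$, and so do the hypotheses of Lemma \ref{sine} with $f=0$. By Lemma \ref{open},
\[
V+a\sin(\lambda x_d)e_1\in\cG(O,N,0)\qquad\text{for all large }\lambda .
\]
Since $V$ and $a$ are arbitrary, the open set $\cG(O,N,0)$ is dense in $H$. The set $\cG=\bigcap_{O,N}\cG(O,N,0)$ is residual and has the required property.

\medskip
\noindent\textbf{Proof of (a).} Let $d=2$ and $t_1>0$. Smooth two-dimensional Euler flows exist for all positive and negative times \cite{MB02}. Let $v$ be the solution with a given smooth datum $v_0$, and let $V$ be a solenoidal trigonometric polynomial. Let $\bar u$ be the global smooth solution with $\bar u(t_1)=V+a\sin(\lambda x_2)e_1$. By Lemma \ref{stab}, it agrees on $[t_1,t_1+\tau(V)]$ with the time translate of the solution in Lemma \ref{persist}. As above, $\bar u(0)\in\cG(O,N,t_1)$ for large $\lambda$.

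Now apply Lemma \ref{stab} backward in time, with $v$ as the reference solution. It gives
\[
\|\bar u(0)-v_0\|_{L^2}\le C(v,t_1)\big(\|V-v(t_1)\|_{L^2}+a\big),
\]
with a constant independent of $V$, $a$ and $\lambda$. The right side can be made arbitrarily small. Thus every $\cG(O,N,t_1)$ is dense, and we intersect over all $O$, $N$ and $t_1$.

\medskip
\noindent\textbf{Proof of (b).} Fix $V$, and let $\mathcal K$ be the closed unit ball of $C(\T)$, a complete metric space. For rational $t_1\in[0,\tau(V))$, the set
\[
\{f\in\mathcal K:\ V+f(x_d)e_1\in\cG(O,N,t_1)\}
\]
is open in $\mathcal K$. By Lemmas \ref{sine} and \ref{open}, it contains $f+a\sin\lambda z$ whenever $f$ is smooth, $0<a\le1-\|f\|_{L^\infty}$ and $\lambda$ is large. It is therefore dense. By Baire's theorem, there are arbitrarily small $f$ lying in all of these sets. The data $V+f(x_d)e_1$, with $\tau=\tau(V)$, form the required dense set. This completes the proof of Theorem \ref{thm1}.\qed

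\begin{rem}
Let $d=2,3$ and $\ve>0$. By the interior elliptic estimate in the proof of \cite[Proposition 1]{DN19}, a uniform bound on $\operatorname{curl}u^n$ in $L^2(0,T;H^{-1+\ve}(O))$ implies \eqref{SF}, with $q=2$, on compact subsets of $O$. Hence generic data admit no such vorticity bound, for any $\ve$, $O$ or $T$.
\end{rem}

\section{Proof of Theorem \ref{thm2}}

\subsection*{Part (i)}
Let $\mathcal O_N$ be the interior in $E$ of the set of data that are $(r,b,\kappa)$-rough on $\T^d\times[0,t_2]$ for some parameters with $t_2\le1/N$ and
\begin{equation}\label{param2}
t_2\,b^3\kappa/r\ge N .
\end{equation}
If $u_0\in\mathcal O_N$ and $T\ge1/N$, then $\liminf_n[u^n]_T^3\ge N$, and $[u]_T^3\ge N$ for each weak limit. So it suffices to show that every solenoidal trigonometric polynomial $V$ lies in the closure of $\mathcal O_N$. Set $t_2=\min\{\tau(V),1/N\}$. Since $E$ embeds continuously in $H$, Lemma \ref{open} provides neighborhoods in $E$.

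Suppose $E=c^\alpha$. Fix $\beta\in(\alpha,1/3)$ and apply Lemma \ref{sine} with $f=0$, $a=\lambda^{-\beta}$ and $O=(0,2\pi)^d$. As $\lambda\to\infty$ we have $\Lambda=\lambda^{1-\beta}\to\infty$ and $\|g\|_{C^\alpha}\le C\lambda^{\alpha-\beta}\to0$. The left side of \eqref{param2} equals $c\,t_2\lambda^{1-3\beta}$, which tends to infinity.

Suppose $E=H\cap H^s$. Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $|\chi|\le1$ such that $\chi'\ge\frac12\|\chi'\|_{L^\infty}$ on an interval of some length $4\ell$. For integers $\lambda>K$ define $g$ on $[0,2\pi]$ by
\[
g(z)=\sum_{i=1}^K\chi(\lambda z-i).
\]
Interpolating between $L^2$ and $H^1$ gives $\|g\|_{H^s}\le CK^{1/2}\lambda^{s-1/2}$. For large $\lambda$, Lemma \ref{persist} applies with $f=0$, $\Lambda=\lambda\|\chi'\|_{L^\infty}$ and $r=\ell/\lambda$, on $K$ disjoint intervals. Lemma \ref{open} then applies with
\[
2b=\ell\|\chi'\|_{L^\infty}/6,\qquad2\kappa=(2\pi)^{d-1}Kr .
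\]
The left side of \eqref{param2} equals $c\,t_2K$ with $c=c(\chi,d)>0$. We choose $K$ large and then let $\lambda\to\infty$.\qed

\subsection*{Part (ii)}
There are a smooth solenoidal field $W$ and a smooth function $P$, both supported in the unit ball of $\R^d$, such that
\[
W\cdot\nabla W+\nabla P=0,\qquad\|W\|_{L^2}=1 .
\]
For $d=2$, take a radial vortex with a compactly supported stream function. For $d=3$, this is Gavrilov's theorem \cite{G19} after rescaling. For $k\ge1$ set
\[
\ve_k=2^{-k},\qquad r_k=\exp(-9^k),\qquad R_k=r_k^{1/2},\qquad T_k=8^k\ve_k^{-1}r_k^{1+d/2}.
\]
For $\bar x\in\T^d$, the field $w_k^{\bar x}(x)=\ve_kr_k^{-d/2}W((x-\bar x)/r_k)$ is a steady Euler flow on $\T^d$. It satisfies
\begin{equation}\label{turn}
\|w_k^{\bar x}\|_{L^2}=\ve_k,\qquad T_k\|\nabla w_k^{\bar x}\|_{L^\infty}=C\,8^k .
\end{equation}
Define
\[
\cP_k=\big\{u_0\in H:\ \|u_0-w_k^{\bar x}\|^2_{L^2(B(\bar x,R_k))}\le R_k\ \text{ for some }\bar x\in\T^d\big\}.
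\]
This set is closed because $\T^d$ is compact. Let $\cP$ be the Borel set of data that lie in $\cP_k$ for infinitely many $k$.

\medskip
\noindent\textbf{Step 1: $\cP$ is prevalent.} Let $\bar x_1,\bar x_2,\dots$ be independent and uniformly distributed on $\T^d$, and let $\mu$ be the law of $w=\sum_kw_k^{\bar x_k}$. The sum depends continuously on $(\bar x_k)\in(\T^d)^{\mathbb N}$, so $\mu$ has compact support.

Fix $v_0\in H$. The field $b_k=v_0+w-w_k^{\bar x_k}$ is independent of $\bar x_k$, and $\|b_k\|_{L^2}\le\|v_0\|_{L^2}+1$. By Fubini's theorem,
\[
\mathbb E\,\|b_k\|^2_{L^2(B(\bar x_k,R_k))}\le C(v_0)R_k^d .
\]
By Markov's inequality, $v_0+w\notin\cP_k$ with probability at most $C(v_0)R_k^{d-1}$. These probabilities are summable, so $v_0+w\in\cP$ almost surely.

\medskip
\noindent\textbf{Step 2: a bound on \eqref{onsager} forces the vortices to persist.} Let $u_0\in\cP$. Suppose, for contradiction, that some inviscid sequence of suitable solutions from $u_0$ satisfies, along a subsequence,
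\[
[u^n]_T\le M,\qquad\sup_{t\le T}\|u^n(t)\|_{L^2}\le M .
\]
Take $k$ large with $u_0\in\cP_k$ and $T_k\le T$. Write $\ve,r,R$ for $\ve_k,r_k,R_k$, and write $w=w_k^{\bar x}$, with $\bar x$ as in the definition of $\cP_k$.

Let $u^n_r$ be a standard mollification of $u^n$ at scale $r$. Jensen's and Young's inequalities give
\[
\int_0^T\|u^n-u^n_r\|_{L^3}^3\,dt\le M^3r,\qquad\|u^n_r(t)\|_{L^3}\le CMr^{-d/6}.
\]
Since $\|p^n\|_{L^{3/2}}\le C\|u^n\|_{L^3}^2$, it follows that
\begin{equation}\label{flux}
\int_0^{T_k}\!\!\int\big(|u^n|^3+|p^n||u^n|\big)\,dx\,dt\le CM^3\big(r+T_kr^{-d/2}\big)\le CM^316^kr .
\end{equation}

Choose a cut-off $0\le\phi\le1$ that equals $1$ on $B(\bar x,R/2)$, is supported in $B(\bar x,R)$, and has $|\nabla\phi|\le C/R$. Note that $3r\le R/2$. Set
\[
e_n(t):=\frac12\int\phi\,|u^n-w|^2=\frac12\int\phi|u^n|^2-\int u^n\cdot w+\frac{\ve^2}2 .
\]
We estimate the first term on the right by \eqref{local}, and the second by \eqref{weak} with $\varphi=w$. Because $w\cdot\nabla w$ is a gradient and both fields are solenoidal,
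\[
\int u^n\otimes u^n:\nabla w=\int(u^n-w)\otimes(u^n-w):\nabla w .
\]
Using \eqref{flux} and $r/R=R$, we obtain for $t\le T_k$
\[
e_n(t)\le e_n(0)+2\|\nabla w\|_{L^\infty}\int_0^te_n\,ds+CM^316^kR+C(k,M)\,\nu_n .
\]
The last term collects the two viscous contributions, with all derivatives placed on $\phi$ and $w$. We also have $\limsup_ne_n(0)\le R/2$. By Gr\"onwall's inequality and \eqref{turn},
\[
\limsup_{n\to\infty}\ \sup_{t\le T_k}e_n(t)\le C(1+M^3)\,16^k\exp\big(C8^k-\tfrac129^k\big).
\]
The right side is $o(\ve_k^2)$ as $k\to\infty$. Hence, if $k$ is large and $n$ is large depending on $k$,
\begin{equation}\label{stay}
\|u^n(t)-w\|_{L^2(B(\bar x,R/2))}\le\ve/4,\qquad t\in[0,T_k].
\end{equation}

\medskip
\noindent\textbf{Step 3: persistence contradicts the bound.} Let $h=2re_d$. On $B(\bar x,r)$ we have $\delta_hw=-w$. So \eqref{stay} gives $\|\delta_hu^n(t)\|_{L^2(B(\bar x,r))}\ge\ve/2$ for $t\le T_k$. By H\"older's inequality, $\|\delta_hu^n(t)\|_{L^3}^3\ge c\,\ve^3r^{-d/2}$. Therefore
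\[
M^3\ge\frac{T_k}{2r}\,c\,\ve^3r^{-d/2}=\frac c2\,8^k\ve_k^2=\frac c2\,2^k .
\]
This fails for large $k$, and so $[u^n]_T\to\infty$. The assertion about Euler solutions is the case of a constant sequence with $\nu_n=0$.\qed

\section{Proof of Proposition \ref{prop}}\label{sec4}

The Euler equations are invariant under $u(x,t)\mapsto Mu(x,Mt)$, so we may assume $M=1$. We follow the material surfaces that start as the planes $x_d=z$, writing them as graphs $x_d=z+\eta(y,z,t)$. In these coordinates, derivatives in $z$ enter the equations only through an operator of order zero.

In this section $\nabla$ denotes the gradient in $y$. We write $D=(\nabla,\p_z)$, and $\Div$ and $\Delta$ for the divergence and Laplacian in $(y,z)$. Let $\cQ=D\Delta^{-1}\Div$ be the projection onto gradients. We use the Banach spaces $X$ and $Y$ of functions on $\T^d\times[0,\tau]$ defined in the appendix. All constants below depend only on $d$; in particular they do not depend on $\gamma$, $\tau$ or $\theta$.

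\medskip
\noindent\textbf{Step 1: the system.} The unknown is $Z=(U,j,\xi)$. Here $U=(v,U_d)$, with $v$ and $\xi$ taking values in $\R^{d-1}$, and $j$ is a scalar. In the end we will have $j=\p_z\eta$ and $\xi=\nabla\eta$. Define
\[
J=1+j,\qquad q=U_d-\xi\cdot v,\qquad B=\begin{pmatrix}J\,I_{d-1}&0\\-\xi^{\mathsf T}&1\end{pmatrix},\qquad A=J^{-1}BB^{\mathsf T},
\]
so that $BU=(Jv,q)$. Define also
\[
G=-\big(v\,\nabla\cdot(Jv),\ v\cdot\nabla q\big)-B\,(v\cdot\nabla U).
\]
Let $\Pi$ be the solution of
\begin{equation}\label{pressure}
\Pi=\cQ\big(G-(A-I)\Pi\big).
\end{equation}
We solve
\begin{equation}\label{system}
\p_tU=-v\cdot\nabla U-J^{-1}B^{\mathsf T}\Pi,\qquad\p_tj=-\nabla\cdot(Jv),\qquad\p_t\xi=\nabla q,
\end{equation}
with datum $Z_0=(u_0,0,0)$. We abbreviate \eqref{system} as $\p_tZ=\mathcal N(Z)$.

\medskip
\noindent\textbf{Step 2: a fixed point.} Regarded as a time-independent function, $Z_0$ has $\|Z_0\|_X\le1$. Consider the ball
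\[
\mathcal B=\{Z:\ \|Z-Z_0\|_X\le\theta\},\qquad\theta\le\tfrac12 .
\]
By Lemma \ref{spaces}(a), $X$ is a Banach algebra. So $J^{-1}=\sum_{i\ge0}(-j)^i$, $q$, $B$ and $A$ are bounded Lipschitz maps from $\mathcal B$ to $X$, and $\|A-I\|_X\le C\theta$.

Each entry of $G$ is a sum of terms of the form $f_1\,\p_{y_i}f_2$, where $f_1$ and $f_2$ are polynomials in $Z$. By Lemma \ref{spaces}(a), $G$ is a bounded Lipschitz map from $\mathcal B$ to $Y$.

By parts (a) and (c) of the same lemma, we can fix $\theta_0$ so that for $\theta\le\theta_0$ the operator $\Pi\mapsto\cQ((A-I)\Pi)$ has norm at most $\frac12$ on $Y$. Then \eqref{pressure} has a unique solution $\Pi(Z)\in Y$, and $\|\Pi\|_Y\le C$. For two points $Z,\tilde Z\in\mathcal B$, subtracting the equations gives
\[
\|\Pi-\tilde\Pi\|_Y\le C\|G-\tilde G\|_Y+C\|A-\tilde A\|_X\|\tilde\Pi\|_Y\le C\|Z-\tilde Z\|_X .
\]
Consequently there is a constant $C_*$ such that, on $\mathcal B$,
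\[
\|\mathcal N(Z)\|_Y\le C_*,\qquad\|\mathcal N(Z)-\mathcal N(\tilde Z)\|_Y\le C_*\|Z-\tilde Z\|_X .
\]
Take $\tau=c_0\theta$ with $c_0=1/(2C_*)$. By Lemma \ref{spaces}(b), the map $Z\mapsto Z_0+\int_0^t\mathcal N(Z)\,ds$ sends $\mathcal B$ into itself and has Lipschitz constant at most $\theta\le\frac12$. Its fixed point is a $C^1$ solution of \eqref{system}. Since $|f|+\gamma|\p_zf|\le\|f\|_X$ pointwise, it satisfies \eqref{close} and $|j|\le\theta$.

\medskip
\noindent\textbf{Step 3: the constraint is preserved.} The last two equations in \eqref{system} give
\[
(\p_tB)U=-\big(v\,\nabla\cdot(Jv),\ v\cdot\nabla q\big).
\]
Together with the first equation, this yields $\p_t(BU)=G-A\Pi$. By \eqref{pressure}, $\Pi=DP$ is a gradient, and
\[
\cQ(G-A\Pi)=\cQ\big(G-(A-I)\Pi\big)-\cQ\Pi=0 .
\]
Thus $\Div(BU)$ is independent of time. Initially it is the divergence of $u_0$, so
\begin{equation}\label{constraint}
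\Div(BU)=\nabla\cdot(Jv)+\p_zq=0 .
\end{equation}
Define $\eta=\int_0^tq\,ds$. By \eqref{system} and \eqref{constraint},
\[
\p_t\eta=q,\qquad\nabla\eta=\xi,\qquad\p_z\eta=j .
\]
In particular $\nabla j=\p_z\xi$.

\medskip
\noindent\textbf{Step 4: return to Eulerian variables.} Since $\frac12\le J\le\frac32$, the map $\Phi_t(y,z)=(y,z+\eta)$ is a diffeomorphism of $\T^d$. It and its inverse are $C^1$ jointly in space and time. Set $u=U\circ\Phi_t^{-1}$ and $p=P\circ\Phi_t^{-1}$, where $P$ is normalized to have zero mean. For $F=f\circ\Phi_t$, the chain rule gives
\[
(\nabla_xf)\circ\Phi_t=J^{-1}B^{\mathsf T}DF,\qquad(\p_tf)\circ\Phi_t=\p_tF-J^{-1}q\,\p_zF .
\]
Since $BU=(Jv,q)$, we deduce
\[
(\p_tf+u\cdot\nabla_xf)\circ\Phi_t=\p_tF+v\cdot\nabla F .
\]
The first equation in \eqref{system} is therefore $\p_tu+u\cdot\nabla_xu+\nabla_xp=0$. Finally, using $\nabla j=\p_z\xi$,
\[
J\,(\nabla_x\cdot u)\circ\Phi_t=J\,\nabla\cdot v-\xi\cdot\p_zv+\p_zU_d=\Div(BU)=0 .
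\]
So $u$ is a classical Euler solution with datum $u_0$.\qed

\section{Discussion}

The mechanism behind both theorems is laminar. A uniform bound on structure functions, starting from rough data, requires every small-scale feature of the flow to break down quickly. For the Burgers equation, shock formation does this. The Euler equations instead have families of small-scale flows that survive for many turnover times, and generic data contain very accurate copies of them at infinitely many scales. Proposition \ref{prop} shows that, for shear layers, survival does not depend on any symmetry of the surrounding flow.

Theorem \ref{thm1} is not an obstruction to the inviscid limit itself. In two dimensions, the limit holds for a residual set of data \cite{G26}, and this set has a residual intersection with $\cG$. For such data one has convergence, although \eqref{SF} fails on every time interval. The set $\cG$ has to depend on $m$, since any single weak limit has some modulus of continuity in $L^1$.

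We close with the limits of what has been proved. First, for $d\ge3$ the generic statement concerns time intervals that begin at $t=0$, with any prescribed weight. On intervals bounded away from zero we have only the dense set of Theorem \ref{thm1}(b). It remains possible that generic three-dimensional flows are regular at positive times, with bounds that degenerate as $t\to0$ at a rate depending on the datum. Second, the prevalence result concerns suitable solutions and the exponent $1/3$. We do not know whether prevalent data obey \eqref{SF} with a smaller exponent. Third, our results say nothing about smooth data or about statistically stationary forced turbulence, where \eqref{SF} is usually measured. These are the settings in which a self-regularization theorem may still hold.

\appendix
\section{Estimates in the analytic norms}

Fix $\tau,\gamma>0$, and put $\sigma(t)=2-t/\tau\in[1,2]$ for $t\in[0,\tau]$. We consider real functions
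\[
f=\sum_{k\in\Z^{d-1}}f_k(z,t)e^{ik\cdot y},\qquad f_k\in C([0,\tau];C^1(\T)).
\]
The Banach spaces $X\subset Y$ are defined by the norms
\[
\|f\|_X=\sum_k\sup_{t\le\tau}e^{\sigma(t)|k|}|f_k(t)|_\gamma,\qquad\|f\|_Y=\sum_k\frac1{1+|k|}\sup_{t\le\tau}e^{\sigma(t)|k|}|f_k(t)|_\gamma .
\]
The shrinking radius of analyticity is the usual device in Cauchy--Kovalevskaya arguments; cf.\ \cite{N77}. Since $\sigma\ge1$, if $f\in Y$ then $f$, $\p_zf$ and all their $y$-derivatives are continuous on $\T^d\times[0,\tau]$.

\begin{lemma}\label{spaces}
The following estimates hold, with $C$ depending only on $d$.
\begin{enumerate}
\item[(a)] $\|fg\|_X\le\|f\|_X\|g\|_X$, \ $\|fg\|_Y\le\|f\|_X\|g\|_Y$, \ and $\|\p_{y_i}f\|_Y\le\|f\|_X$.
\item[(b)] $\big\|\int_0^tf\,ds\big\|_X\le2\tau\|f\|_Y$.
\item[(c)] $\|\cQ F\|_Y\le C\|F\|_Y$ for vector fields $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The norm $|\cdot|_\gamma$ is submultiplicative, and $(fg)_k=\sum_lf_{k-l}\,g_l$. The first estimate follows from $|k|\le|k-l|+|l|$. For $\sigma\ge1$ the function $s\mapsto e^{\sigma s}/(1+s)$ is nondecreasing on $[0,\infty)$. Hence
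\[
\frac{e^{\sigma|k|}}{1+|k|}\le\frac{e^{\sigma(|k-l|+|l|)}}{1+|k-l|+|l|}\le e^{\sigma|k-l|}\,\frac{e^{\sigma|l|}}{1+|l|},
\]
which gives the second estimate. The third is immediate.

(b) For each $k$,
\[
e^{\sigma(t)|k|}\Big|\int_0^tf_k\,ds\Big|_\gamma\le\Big(\int_0^te^{-(t-s)|k|/\tau}ds\Big)\sup_{s\le\tau}e^{\sigma(s)|k|}|f_k(s)|_\gamma .
\]
The integral in parentheses is at most $\min\{\tau,\tau/|k|\}\le2\tau/(1+|k|)$.

(c) The operator $\cQ$ acts separately on each Fourier mode in $y$. For $k=0$ it sends $F_0(z)$ to the vector whose first $d-1$ entries vanish and whose last entry is that of $F_0$ minus its mean. This map is bounded for $|\cdot|_\gamma$.

For $k\ne0$, let $\Gamma_k$ be the $2\pi$-periodization of $e^{-|k||z|}/(2|k|)$. It is the fundamental solution of $|k|^2-\p_z^2$ on $\T$, and
\[
\|\Gamma_k\|_{L^1}\le|k|^{-2},\qquad\|\Gamma_k'\|_{L^1}\le|k|^{-1}.
\]
On the mode $k$, the entries of $\cQ$ are convolutions in $z$ with
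\[
k_\alpha k_\beta\,\Gamma_k,\qquad-ik_\alpha\Gamma_k',\qquad-\Gamma_k''=\boldsymbol\delta-|k|^2\Gamma_k\qquad(1\le\alpha,\beta\le d-1),
\]
where $\boldsymbol\delta$ is the Dirac mass at $0$. Each of these is a measure of total variation at most $2$. Convolution commutes with $\p_z$, so each entry has norm at most $2$ for $|\cdot|_\gamma$, uniformly in $k$ and $\gamma$.
\end{proof}

\end{document}
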